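\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\renewcommand{\S}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Spherical Gr\"unbaum Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A20, 52A40, 52A55}
\keywords{Gr\"unbaum inequality, Brunn--Minkowski inequality, centroid, spherical convexity}

\begin{document}

\begin{abstract}
Myroshnychenko, Ryabogin, Tatarko, and Yaskin showed that a hemisphere whose boundary passes through the centroid of a convex body $K\subset\S^{n-1}$ contains at least the fraction $\left(1-\frac1n\right)^{n-1}$ of the measure of $K$, and that this fraction cannot be increased. We give a short proof of their theorem that relies only on the classical Brunn--Minkowski inequality.
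\end{abstract}

\maketitle

\section{Introduction}

A convex body in $\R^n$ is a compact convex set $K$ that has interior points. Its centroid is the average $\vol_n(K)^{-1}\int_K x\,dx$, where $\vol_n$ stands for Lebesgue measure. Each vector $u$ of the unit sphere $\S^{n-1}$ determines two half-spaces $u^\pm=\{x\in\R^n:\pm\langle x,u\rangle\ge0\}$ with common boundary $u^\perp$.

A hyperplane through the centroid cannot divide a convex body too unevenly. Gr\"unbaum \cite{G} proved that if the centroid of $K$ lies in $u^\perp$, then
$$\vol_n(K\cap u^+)\ge\left(\frac{n}{n+1}\right)^n\vol_n(K),$$
with equality for suitable cones. The planar case goes back to Winternitz \cite[\textsection 23]{B}.

This note concerns the same question on the sphere. A subset $K$ of an open hemisphere is called a convex body on $\S^{n-1}$ if the sector $\{t\xi:0\le t\le1,\ \xi\in K\}$ is a convex body in $\R^n$. The unit vector pointing to the centroid of this sector is called the centroid of $K$. We write $\sigma$ for the surface area measure on $\S^{n-1}$. The following theorem is due to Myroshnychenko, Ryabogin, Tatarko, and Yaskin \cite{MRTY}, and our purpose is to give a simpler proof of it.

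\begin{theorem}\label{MainThm}
Let $n\ge3$. If $K$ is a convex body on $\S^{n-1}$ and $u\in\S^{n-1}$ is orthogonal to the centroid of $K$, then
$$\sigma(K\cap u^+)\ge\left(1-\frac1n\right)^{n-1}\sigma(K).$$
No larger constant has this property.
\end{theorem}

In \cite{MRTY}, the body is cut repeatedly, with its centroid kept in $u^\perp$, until it degenerates. Gr\"unbaum's inequality for sections \cite{MSZ} shows that the limit is an arc or a point. The two cases are then reduced separately to the Euclidean theorem, through several modifications of the bodies and of the hyperplane whose errors have to be estimated.

Here we work with the distribution function of $\langle\xi,u\rangle$ on $K$ itself, and no centroid is ever moved. In Euclidean space, a suitable power of such a function is concave, and this implies Gr\"unbaum's inequality; see \cite{FLLMT}, where this approach is developed for general measures. Our main observation is that a one-sided form of this concavity, inequality \eqref{slopes} below, holds on the sphere and already gives the sharp constant. It follows from a lemma of Brunn--Minkowski type, which we prove in full.

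The proof of the lemma combines two known devices. Cutting two sets in equal proportions by parallel hyperplanes is due to Hadwiger and Ohmann \cite{HO}. Cutting repeatedly and keeping the worse part is the basis of the localization method \cite{GM}, \cite{LS}, and is also used in \cite{MRTY}. In our setting the process always ends at a single ray, and passing to the limit requires only continuity. The comparison with a cone goes back to \cite{G}, and the use of shrinking simplices for optimality is taken from \cite{MRTY}. For earlier Gr\"unbaum-type results in curved spaces, see \cite{BHLL} and \cite{BOS}.

\section{Preliminaries}

From now on $d=n-1$ is the dimension of the sphere, $|\cdot|$ is the Euclidean norm, and $r_+=\max\{r,0\}$. All cones in $\R^n$ have apex at the origin, and for a closed cone $U$ we abbreviate $\sigma(U\cap\S^{n-1})$ to $\sigma(U)$. Every affine hyperplane meets $\S^{n-1}$ in a set of measure zero. Hence the measure that a hyperplane cuts from a compact subset of the sphere varies continuously when the hyperplane is translated.

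If $K$ is a convex body on $\S^{n-1}$, then $\{t\xi:t\ge0,\ \xi\in K\}$ is a closed convex cone. Integration in polar coordinates shows that the centroid of $K$ is a positive multiple of $\int_K\xi\,d\sigma(\xi)$. Thus $u$ is orthogonal to the centroid exactly when
\begin{equation}\label{moment}
\int_K\langle\xi,u\rangle\,d\sigma(\xi)=0.
\end{equation}

Let $q\in\S^{n-1}$, let $P$ be the orthogonal projection onto $q^\perp$, and let $E\subset\S^{n-1}$ be compact. Since $P$ does not increase distances, $\vol_d(PE)\le\sigma(E)$. If $\langle\xi,q\rangle>0$ on $E$, then
\begin{equation}\label{projection}
\vol_d(PE)=\int_E\langle\xi,q\rangle\,d\sigma(\xi).
\end{equation}

We write $X+\lambda Y=\{x+\lambda y:x\in X,\ y\in Y\}$. The one result on which the proof depends is the Brunn--Minkowski inequality; see, e.g., \cite{Ga}.

\begin{theorem}\label{BM}
If $X,Y\subset\R^d$ are non-empty compact sets and $\lambda>0$, then
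$$\vol_d(X+\lambda Y)^{1/d}\ge\vol_d(X)^{1/d}+\lambda\,\vol_d(Y)^{1/d}.$$
\end{theorem}

\section{Proof of Theorem \ref{MainThm}}

Let $K$ and $u$ be as in the theorem. For $t\in\R$, put
$$K_t=\{\xi\in K:\langle\xi,u\rangle\ge t\},\qquad G(t)=\left(\frac{\sigma(K_t)}{\sigma(K)}\right)^{1/d},\qquad g=G(0).$$
We have to show that $g\ge1-\frac1n$. The plan is as follows.

{\bf Step 1.} We transfer Theorem \ref{BM} to the sphere, in the case where the larger set has the larger coefficient.

{\bf Step 2.} We deduce that the chord of $G$ over $[-s,0]$ is no steeper than its chord over $[0,t]$, provided that $0<s\le t$ and $G(t)>0$.

{\bf Step 3.} We bound $G(t)^d+G(-t)^d$ by the same expression for a Euclidean cone, and integrate in $t$.

{\bf Step 4.} We check on small simplices that the constant cannot be improved.

\bigskip

We now carry out these steps.

\bigskip

{\bf Step 1.} This step involves neither $K$ nor centroids.

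\begin{lemma}\label{SphBM}
Let $A,B\subset\S^{n-1}$ be compact sets with $\sigma(A)\ge\sigma(B)>0$, and let $0<\lambda<1$. If a closed convex cone $U$ contains $A+\lambda B$, then
$$\sigma(A)^{1/d}+\lambda\,\sigma(B)^{1/d}\le(1+\lambda)\,\sigma(U)^{1/d}.$$
\end{lemma}

\begin{proof}
Set $\beta=(\sigma(B)/\sigma(A))^{1/d}\le1$ and $\gamma=(\sigma(U)/\sigma(A))^{1/d}$. Then
\begin{equation}\label{triple}
A+\lambda B\subset U,\qquad \sigma(B)=\beta^d\sigma(A)>0,\qquad \sigma(U)\le\gamma^d\sigma(A),
\end{equation}
and the assertion is that $\gamma\ge(1+\lambda\beta)/(1+\lambda)$. We will shrink the three sets while preserving \eqref{triple}, with $\beta$ and $\gamma$ fixed.

Given a triple satisfying \eqref{triple}, a vector $v\in\S^{n-1}$, and $r\in\R$, let $U^\pm=U\cap v^\pm$ and
$$A^\pm=\{x\in A:\pm(\langle x,v\rangle+\lambda r)\ge0\},\qquad B^\pm=\{y\in B:\pm(\langle y,v\rangle-r)\ge0\}.$$
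Then $A^\pm+\lambda B^\pm\subset U^\pm$. As $r$ increases, $\sigma(A^+)/\sigma(A)$ passes continuously from $0$ to $1$, and $\sigma(B^+)/\sigma(B)$ from $1$ to $0$. Choose $r$ for which they agree, so that $\sigma(B^\pm)=\beta^d\sigma(A^\pm)$. The measures of $A^\pm$ add up to $\sigma(A)$, and those of $U^\pm$ to $\sigma(U)$. Hence for at least one sign we have $\sigma(A^\pm)>0$ and $\sigma(U^\pm)\le\gamma^d\sigma(A^\pm)$, and the triple with this sign again satisfies \eqref{triple}.

Repeat this with $v$ running through a dense sequence $v_1,v_2,\ldots$ in $\S^{n-1}$. We get decreasing sequences $A_i$, $B_i$, $U_i$ satisfying \eqref{triple}, with $U_i$ on one side of $v_i^\perp$. The compact sets $U_i\cap\S^{n-1}$ are non-empty, because $0\notin A_i+\lambda B_i$. Any two distinct points of the sphere are strictly separated by some $v_i^\perp$. Therefore $\bigcap U_i$ is the ray spanned by a single unit vector $q$. Let $P$ be the orthogonal projection onto $q^\perp$.

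Take any $x\in\bigcap A_i$ and $y\in\bigcap B_i$, and write $a=\langle x,q\rangle$, $b=\langle y,q\rangle$. Since $x+\lambda y$ is a positive multiple of $q$,
$$Px=-\lambda Py\qquad\text{and}\qquad a+\lambda b=|x+\lambda y|>0.$$
The first relation gives $|b|\le|a|$, and then the second gives $a>0$. Thus $y$ determines $x$, so $\bigcap A_i=\{x\}$. In turn, $x$ determines $y$ up to the sign of $b$. Fix the point $y\in\bigcap B_i$ with the smallest $b$. If $b>0$, then $\bigcap B_i=\{y\}$, and we set $D_i=B_i$. If $b\le0$, we set $D_i=\{y\}$. Either way, the compact sets $A_i$ and $D_i\subset B_i$ decrease to $\{x\}$ and $\{y\}$. By \eqref{projection} and \eqref{triple},
$$\frac{\vol_d(PA_i)}{\sigma(A_i)}\to a,\qquad \frac{\vol_d(PD_i)}{\sigma(A_i)}\to\beta^d\,b_+,\qquad \rho_i:=\max_{z\in A_i+\lambda D_i}|z|\to a+\lambda b.$$

If $z\in A_i+\lambda D_i$, then the half-line $\{z+tq:t\ge0\}$ lies in the convex cone $U_i$ and contains a point of norm $\rho_i$. Consequently,
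$$PA_i+\lambda PD_i\subset\rho_i\,P(U_i\cap\S^{n-1}),$$
and Theorem \ref{BM}, applied in $q^\perp$, gives
$$\vol_d(PA_i)^{1/d}+\lambda\,\vol_d(PD_i)^{1/d}\le\rho_i\,\sigma(U_i)^{1/d}\le\rho_i\,\gamma\,\sigma(A_i)^{1/d}.$$
Divide by $\rho_i\,\sigma(A_i)^{1/d}$ and let $i\to\infty$. Since $|b|\le a\le1$, we find that
$$\gamma\ge\frac{a^{1/d}+\lambda\beta\,(b_+)^{1/d}}{a+\lambda b}\ge\frac{a+\lambda\beta b}{a+\lambda b}\ge\frac{1+\lambda\beta}{1+\lambda},$$
where the last inequality is equivalent to $\lambda(1-\beta)(a-b)\ge0$.
\end{proof}

{\bf Step 2.} The function $G$ is continuous and non-increasing, with $G(-1)=1$ and $G(1)=0$. By \eqref{moment}, both $K\cap u^+$ and $K\cap u^-$ have positive measure, so $0<g<1$.

Let $0<s<t$ and $G(t)>0$. If $x\in K_{-s}$ and $y\in K_t$, then $x+\frac st y$ lies in the cone over $K$, and $\langle x+\frac st y,u\rangle\ge0$. In other words, $K_{-s}+\frac st K_t$ lies in the cone over $K_0$. Since $K_{-s}\supset K_t$, Lemma \ref{SphBM} gives $G(-s)+\frac st G(t)\le\left(1+\frac st\right)g$. By continuity this extends to $s=t$, and so
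\begin{equation}\label{slopes}
\frac{G(-s)-g}{s}\le\frac{g-G(t)}{t}\qquad\text{whenever }0<s\le t\text{ and }G(t)>0.
\end{equation}

{\bf Step 3.} Let
$$m=\sup_{s>0}\frac{G(-s)-g}{s}.$$
Taking $s=1$ shows that $m>0$. Using \eqref{slopes} for $s\le t$ and $G(-s)\le1$ for $s>t$, we get
\begin{equation}\label{slope-bound}
mt\le\max\{g-G(t),\,1-g\}\qquad\text{whenever }t>0\text{ and }G(t)>0.
\end{equation}
Such $t$ exist because $g>0$, so $m$ is finite. Define
$$H(t)=\min\{1,(g-mt)_+\},\qquad t\in\R.$$
This is the analogue of $G$ for a $d$-dimensional Euclidean cone sliced parallel to its base. We claim that
\begin{equation}\label{comparison}
G(t)^d+G(-t)^d\le H(t)^d+H(-t)^d\qquad\text{for all }t>0.
\end{equation}

The definition of $m$ gives $G(-t)\le H(-t)$, so we may assume that $G(t)>H(t)$. Then $G(t)>0$ and $mt>g-G(t)$. By \eqref{slope-bound} we must have $mt\le1-g$, that is, $H(-t)=g+mt$. Together with \eqref{slopes} for $s=t$, this yields
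$$G(t)+G(-t)\le2g\le H(t)+H(-t).$$
Thus the interval $[G(-t),H(-t)]$ is at least as long as the interval $[H(t),G(t)]$, and it lies to the right of it. The function $r^d$ is convex and increasing on $[0,\infty)$, so its increment over the first interval is at least its increment over the second. This is \eqref{comparison}.

Now \eqref{moment}, Fubini's theorem, and \eqref{comparison} give
\begin{align*}
0&=\frac1{\sigma(K)}\int_K\langle\xi,u\rangle\,d\sigma(\xi)=\int_0^\infty\left(G(t)^d+G(-t)^d-1\right)dt\\
&\le\int_0^\infty\left(H(t)^d+H(-t)^d-1\right)dt\\
&=\frac1m\left(\int_0^g r^d\,dr+\int_g^1(r^d-1)\,dr\right)=\frac1m\left(g-1+\frac1n\right).
\end{align*}
Hence $g\ge1-\frac1n$, which is the inequality of Theorem \ref{MainThm}.

\medskip

{\bf Step 4.} Let $\Delta\subset\R^d$ be the convex hull of the origin and the standard basis vectors $e_1,\ldots,e_d$. Its centroid has first coordinate $\frac1n$, and $\Delta\cap\{y_1\ge\tau\}=\tau e_1+(1-\tau)\Delta$ for $0\le\tau\le1$. For $\varepsilon>0$, put $w_\varepsilon(y)=(1+\varepsilon^2|y|^2)^{-1/2}$ and consider the convex body
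$$T_\varepsilon=\{w_\varepsilon(y)\,(\varepsilon y,1):y\in\Delta\}\subset\S^{n-1}.$$
In these coordinates $d\sigma=\varepsilon^d\,w_\varepsilon^n\,dy$. Therefore \eqref{moment} holds for $T_\varepsilon$ and the unit vector $u_\varepsilon$ in the direction of $e_1-\varepsilon\tau_\varepsilon e_n$, where
$$\tau_\varepsilon=\frac{\int_\Delta y_1\,w_\varepsilon^{n+1}\,dy}{\int_\Delta w_\varepsilon^{n+1}\,dy}.$$
As $\varepsilon\to0$, we have $w_\varepsilon\to1$ uniformly on $\Delta$. It follows that $\tau_\varepsilon\to\frac1n$ and
$$\frac{\sigma(T_\varepsilon\cap u_\varepsilon^+)}{\sigma(T_\varepsilon)}=\frac{\int_{\Delta\cap\{y_1\ge\tau_\varepsilon\}}w_\varepsilon^n\,dy}{\int_\Delta w_\varepsilon^n\,dy}\longrightarrow\left(1-\frac1n\right)^{n-1}.$$
So the constant cannot be increased, and Theorem \ref{MainThm} is proved. \qed

\bigskip

{\bf Remark.} Lemma \ref{SphBM} is an elementary substitute for the Riemannian Brunn--Minkowski inequality of Cordero-Erausquin, McCann, and Schmuckenschl\"ager \cite{CMS}, and a reader who is willing to use their result may skip Step 1. For compact sets $A,B\subset\S^{n-1}$ of positive measure and $0<\mu<1$, it gives
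$$\sigma(Z)^{1/d}\ge(1-\mu)\,\sigma(A)^{1/d}+\mu\,\sigma(B)^{1/d},$$
where $Z$ consists of the points lying at the fraction $\mu$ of the way along a shortest arc from some $x\in A$ to some $y\in B$. If the arc has length $\delta\in(0,\pi)$, this point is a positive multiple of $\sin((1-\mu)\delta)\,x+\sin(\mu\delta)\,y$. Take $A=K_{-s}$, $B=K_t$, and $\mu=s/(s+t)\le\frac12$. Since $(\sin r)/r$ decreases on $(0,\pi)$, we have $\sin(\mu\delta)\ge\frac st\sin((1-\mu)\delta)$. Hence $Z\subset K_0$, and \eqref{slopes} follows.

\end{document}
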